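\documentclass[11pt,reqno]{amsart}
\usepackage[text={160mm,240mm},centering]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Exp}{Exp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\allowdisplaybreaks

\title[]{Hilbert series of non-reduced arc schemes:\\ rank one tensors and the Grassmannians $Gr(3,n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be the variety of $l\times m\times n$ tensors of rank at most one, or the affine cone over $Gr(2,m)\times\mathbb{P}^{n-1}$ or $Gr(3,n)$, in characteristic zero. Outside small cases, the arc scheme of $X$ is not reduced. We give a closed formula for the equivariant Hilbert series of the whole arc scheme, nilpotents included. For tensors, this series is equivalent to the generating series of the Kac polynomials of star-shaped quivers with three legs. The proof uses a filtration by Wronskians and Weyl modules over current algebras.
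\end{abstract}

\maketitle

\section{Introduction}\label{s1}

Since the work of Nash \cite{N}, arcs and jets have served as probes of singularities; see \cite{EM} for a survey. Most applications use only their underlying sets. The Hilbert series also sees the scheme structure, and this structure is rich: Bruschek, Mourtada and Schepers \cite{BMS} found the Rogers--Ramanujan series in the arc scheme of a double point. Here we compute such series for tensor analogues of determinantal varieties.

We work over an algebraically closed field $K$ of characteristic zero. Write $J_k(X)$ and $J_\infty(X)$ for the $k$th jet scheme and the arc scheme of $X$. Let $\mathcal{L}^{m,n}_r$ be the variety of $m\times n$ matrices of rank less than $r$. Xu and Zuo recently confirmed a prediction of Chen and Zuo.

\begin{theorem}\textnormal{(\cite{XZ}, Main Theorem)}
The principal component of $J_k(\mathcal{L}^{m,n}_r)$ has Hilbert series $H_{\mathcal{L}^{m,n}_r}(z)^{k+1}$.
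\end{theorem}

This concerns one reduced component. One would like to know the series of the whole scheme. At finite order only special cases are available, see \cite{GJS,XZ}, but for arcs on matrices there is a complete answer. To state it, let $\lambda'$ be the conjugate of a partition $\lambda$, let $\ell(\lambda)$ be its length, and put
\[
(q)_j=\prod_{i=1}^{j}(1-q^i),\qquad (q)_\lambda=\prod_{i\ge1}(q)_{\lambda_i-\lambda_{i+1}},\qquad
P_\lambda(x;q)=\sum_{\alpha}K_{\alpha'\lambda'}(q)\,s_\alpha(x).
\]
Here $K_{\alpha\beta}(q)$ is the Kostka--Foulkes polynomial, so $P_\lambda$ is the $q$-Whittaker polynomial. We write $\ch$ for the equivariant Hilbert series, in which $q$ records the power of the arc parameter (see Section 2.1).

\begin{theorem}\textnormal{(\cite{LS} together with \cite{FKM})}
The scheme $J_\infty(\mathcal{L}^{m,n}_r)$ is reduced, and
\[
\ch K[J_\infty(\mathcal{L}^{m,n}_r)]=\sum_{\ell(\lambda)<r}\frac{P_\lambda(x;q)P_\lambda(y;q)}{(q)_\lambda}.
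\]
\end{theorem}

Nilpotents appear when we pass from two indices to three. Let $(k_1,\dots,k_e)$ be one of $(1,1,1)$, $(2,1)$, $(3)$. Choose vector spaces $E_i$ of finite dimension at least $k_i$, and set
\[
E=E_1\oplus\dots\oplus E_e,\qquad V=\Lambda^{k_1}E_1\otimes\dots\otimes\Lambda^{k_e}E_e\subset\Lambda^3E .
\]
Let $X\subset V$ consist of the wedge products of three vectors, $k_i$ of which lie in $E_i$. In the first case $X$ is the variety of tensors of rank at most one, cut out by the $2\times2$ minors of the flattenings. In the other two it is the cone over $Gr(2,E_1)\times\mathbb{P}(E_2)$ or over $Gr(3,E_1)$. Put $R=K[J_\infty(X)]$, and let $x^{(i)}$ be a set of $\dim E_i$ variables. The reduced ring was determined by Feigin and Makedonskyi for Grassmannians, and by Dumanski, Feigin, Makedonskyi and Makhlin for products.

\begin{theorem}\label{t1.3}\textnormal{(\cite{FM}; \cite{DFMM}, Appendix A)}
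We have
\[
\ch R_{\mathrm{red}}=\sum_{d\ge0}\frac{1}{(q)_d}\prod_{i=1}^{e}P_{(d^{k_i})}(x^{(i)};q).
\]
\end{theorem}

These works show that $R\ne R_{\mathrm{red}}$ in general, and they construct the additional relations of $R_{\mathrm{red}}$. As far as we know, the Hilbert series of $R$ itself has not been computed in any non-reduced case. We compute it in all dimensions.

Let $v(t)\in V\otimes R[[t]]$ be the universal arc, and define the Wronskians
\begin{equation}\label{eq-w}
w_r(t)=v(t)\wedge v'(t)\wedge\frac{v''(t)}{2!}\wedge\dots\wedge\frac{v^{(r-1)}(t)}{(r-1)!}\ \in\ \Lambda^{3r}E\otimes R[[t]].
\end{equation}
Let $I_r\subset R$ be the ideal generated by all coefficients of $w_r(t)$, and set $I_\infty=0$. These ideals take over the role that the ideals of minors play for matrices. Write $\lambda^{[k]}$ for the partition obtained from $\lambda$ by repeating each part $k$ times.

\begin{mainthm}
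For $2\le r\le\infty$, we have
\begin{equation}\label{eq-main}
\ch (R/I_r)=\sum_{\ell(\lambda)<r}\frac{q^{\sum_{i<j}\lambda_i\lambda_j}}{(q)_\lambda}\prod_{i=1}^{e}P_{\lambda^{[k_i]}}(x^{(i)};q).
\end{equation}
In particular, the equivariant Hilbert series of $J_\infty(X)$ is this sum taken over all partitions.
\end{mainthm}

The partitions with at most one row give Theorem \ref{t1.3}. All other terms count nilpotents.

\begin{cor}\label{c1}
The nilradical of $R$ is $I_2$, and its series is the sum of the terms of \eqref{eq-main} with $\ell(\lambda)\ge2$. It is zero if $\dim E_i<2k_i$ for some $i$. Otherwise none of its powers is zero.
\end{cor}

For example, if $z$ records the degree, then the arc scheme of $2\times2\times2$ tensors of rank at most one has Hilbert series
\[
\sum_{j,l\ge0}\frac{z^{2j+l}\,q^{j(j+l)}}{(q)_j(q)_l}\Big(\sum_{i=0}^{l}\frac{(q)_l}{(q)_i(q)_{l-i}}\Big)^{3}.
\]
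The terms with $l=0$ form the Rogers--Ramanujan series.

For tensors the formula has an arithmetic meaning. Let $\chi^\alpha$ be the unipotent characters of $GL_d(\mathbb{F}_Q)$, with $\chi^{(d)}$ trivial. For partitions $\alpha,\beta,\gamma$ of $d\ge1$, let $A_{\alpha\beta\gamma}(Q)$ count the isomorphism classes of absolutely indecomposable triples of flags in $\mathbb{F}_Q^d$ whose successive quotients have dimensions $\alpha,\beta,\gamma$. These are Kac polynomials of star-shaped quivers with three legs.

\begin{cor}\label{c2}
Suppose $V=E_1\otimes E_2\otimes E_3$. Let $H_d$ be the degree $d$ part of $\ch R$ for $\dim E_i\ge d$, regarded as a symmetric function in three sets of variables.
\begin{enumerate}
\item At $q=Q^{-1}$, the coefficient of $s_\alpha(x^{(1)})s_\beta(x^{(2)})s_\gamma(x^{(3)})$ in $H_d$ equals
\[
\frac{Q^{d-\binom d2}}{|GL_d(\mathbb{F}_Q)|}\sum_{u\ \mathrm{unipotent}}\chi^{\alpha'}(u)\chi^{\beta'}(u)\chi^{\gamma'}(u).
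\]
\item Let $\omega$ send $s_\alpha$ to $s_{\alpha'}$ in each set of variables, let $m_\alpha$ be the monomial symmetric functions, and let $\Exp$ be the plethystic exponential. Then
\[
\sum_{d\ge0}q^{d-\binom d2}\,\omega H_d=\Exp\Big(\frac{q}{1-q}\sum_{\alpha,\beta,\gamma}A_{\alpha\beta\gamma}(q^{-1})\,m_\alpha(x^{(1)})m_\beta(x^{(2)})m_\gamma(x^{(3)})\Big).
\]
\end{enumerate}
\end{cor}

Thus these Kac polynomials, including those of wild quivers, can be read off from the arc equations of $2\times2$ minors. Both identities fail for $R_{\mathrm{red}}$, already when $d=2$.

\begin{remark}
We dualize $R$ and filter the resulting space of polynomials by restricting to diagonals. This device, and the vanishing argument in Lemma \ref{l-div}, are due to Feigin and Stoyanovsky \cite{FS}. Filtrations of arc rings by Weyl modules appear in \cite{FKM}. A different link between quadratic algebras and quiver invariants was found in \cite{DFR}. The new points here are that the Wronskians are covariant on the non-reduced scheme, and that each layer of the filtration is controlled by one isotypic component.
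\end{remark}

\begin{remark}
We do not determine the Hilbert series of the whole scheme $J_k(\mathcal{L}^{m,n}_r)$ for finite $k$. For the varieties $X$ above, the Main Theorem gives $\ch K[J_k(X)]$ modulo $q^{k+1}$. Tensors with four or more indices are not covered.
\end{remark}

Section \ref{s2} collects what we need on arc rings and Weyl modules. Section \ref{s3} proves the Main Theorem and its corollaries.

\section{Preliminaries}\label{s2}

\subsection{Arc scheme and Hilbert series.}

Let $v(t)=\sum_{j\ge0}v_jt^j$ be a generic power series with coefficients in $V$. Let $S$ be the polynomial ring in the coordinates of the $v_j$. A coordinate of $v_j$ has \emph{degree} $1$ and \emph{weight} $j$.

The ideal of $X$ is generated by the classical Pl\"ucker and Segre quadrics. Hence $R$ is the quotient of $S$ by the coefficients of $B(v(t),v(t))$, where $B$ runs over the symmetric bilinear forms on $V$ with $B(y,y)=0$ for all $y\in X$. Keeping only the variables and equations of weight at most $k$ gives $K[J_k(X)]$.

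Let $R_d^*$ be the direct sum, over all weights, of the duals of the weight components of $R_d$. It is a graded polynomial representation of $\prod_iGL(E_i)$. We define $\ch R$ as the sum over $d$ of the characters of $R_d^*$, with $q$ recording the weight. The same definition applies to the quotients and ideals of $R$ considered here.

\subsection{Dual of the arc ring.}

A functional $\varphi\in S_d^*$ can be applied coefficientwise to a series. This gives the polynomial
\[
\Phi(t_1,\dots,t_d)=\varphi\big(v(t_1)\otimes\dots\otimes v(t_d)\big)\in V^{\otimes d}[t_1,\dots,t_d].
\]

\begin{lemma}\label{l-dual}
The map $\varphi\mapsto\Phi$ identifies $R_d^*$ with the space of all $\Phi$ such that
\begin{enumerate}
\item $\Phi$ is invariant under simultaneous permutations of the tensor factors and the variables;
\item contracting the first two factors of $\Phi|_{t_1=t_2}$ with any form $B$ as above gives zero.
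\end{enumerate}
The weight of $\varphi$ is the degree of $\Phi$ in the variables $t_p$.
\end{lemma}
\begin{proof}
Condition (1) describes the dual of a symmetric power. Condition (2) says that $\varphi$ kills all coefficients of $B(v(t_1),v(t_1))\,v(t_3)\otimes\dots\otimes v(t_d)$. These span the degree $d$ part of the ideal of $J_\infty(X)$.
\end{proof}

Let $\mathfrak g=\bigoplus_i\mathfrak{gl}(E_i)$, acting on $\Lambda E$ by derivations. An element $\eta\in\mathfrak g[t]$ defines a derivation $\partial_\eta$ of $S$ by $\partial_\eta v(t)=\eta(t)v(t)$. It descends to $R$, since the space of forms $B$ is $\mathfrak g$-stable. Thus $R_d^*$ is a $\mathfrak g[t]$-module with $\eta\cdot\varphi=\varphi\circ\partial_\eta$. On $\Phi$, this action is the sum over $p$ of $\eta(t_p)$ acting on the $p$th factor.

\subsection{Weyl modules.}

Let $\nu=(\nu_1\ge\dots\ge\nu_\ell>0)$ be a partition, and put $n(\nu)=\sum_{a<b}\nu_b$. Let $\mathfrak S(\nu)$ be the group of permutations of $\{1,\dots,\ell\}$ that fix the sequence $\nu$. Write $s=(s_1,\dots,s_\ell)$ and $A_\nu=K[s]^{\mathfrak S(\nu)}$, and let $A_\nu^+$ be the ideal of positive degree elements. The Hilbert series of $A_\nu$ is $1/(q)_{\nu'}$.

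Let $U$ be a vector space with an ordered basis and with $\dim U>|\nu|$. Put $N=\bigotimes_a\Lambda^{\nu_a}U$. We let $\eta\in\mathfrak{gl}(U)[t]$ act on $N[s]$ as the sum over $a$ of $\eta(s_a)$ acting on the $a$th factor. Let $\mathbb W_\nu(U)\subset N[s]$ be the submodule generated by the tensor product of the highest weight vectors.

\begin{prop}\label{p-weyl}\textnormal{(\cite{CL}, \cite{CFK}, \cite{KN})}
\begin{enumerate}
\item $\mathbb W_\nu(U)$ is a graded free $A_\nu$-module, and every $A_\nu$-basis of it is a $K(s)$-basis of $N\otimes K(s)$.
\item The fibre $\mathbb W_\nu(U)/A_\nu^+\mathbb W_\nu(U)$ has graded character $P_{\nu'}(x;q)$.
\item The top graded piece of this fibre lies in degree $n(\nu)$ and is isomorphic to $\Lambda^{|\nu|}U$. It is the socle of the fibre.
\end{enumerate}
\end{prop}

The cited papers treat the global Weyl module of $\mathfrak{sl}(U)[t]$ with highest weight $\nu'$ and its fibre, the local Weyl module. Freeness over $A_\nu$, the rank $\dim N$ and the character are in \cite{CL,CFK}, and the socle is in \cite{KN}. To pass to our formulation, note that the global Weyl module maps $A_\nu$-linearly onto $\mathbb W_\nu(U)$, because the scalar currents act by elements of $A_\nu$. A tensor product of irreducible evaluation modules at distinct points is irreducible. So the image of a basis spans $N\otimes K(s)$, hence is a basis of it, and the map is an isomorphism.

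\section{Proof of the main theorem}\label{s3}

Fix a degree $d\ge1$. Suppose we replace the $E_i$ by coordinate subspaces. The inclusions and projections make the new ring $R/I_r$ a retract of the old one. It is the sum of the torus weight spaces that do not involve the removed coordinates. Hence both sides of \eqref{eq-main} change by setting some variables equal to zero, and we may assume that $\dim E_i>dk_i$ for all $i$.

For $1\le j\le d$, put
\[
V_j=\Lambda^{jk_1}E_1\otimes\dots\otimes\Lambda^{jk_e}E_e\subset\Lambda^{3j}E.
\]
Let $y_j\in X$ be the wedge product, over all $i$, of the basis vectors of $E_i$ numbered from $(j-1)k_i+1$ to $jk_i$. Then $y_1\wedge\dots\wedge y_j$ is a highest weight vector of $V_j$. Elements of $V$ have odd degree in $\Lambda E$, so the wedge product $V^{\otimes j}\to V_j$ is alternating.

For a partition $c=(c_1\ge\dots\ge c_\ell>0)$ of $d$, we set
\[
N_c=\bigotimes_{a=1}^{\ell}V_{c_a},\qquad
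\mathbf y_c=\bigotimes_{a=1}^{\ell}(y_1\wedge\dots\wedge y_{c_a}),\qquad
D_c=\prod_{a<b}(s_b-s_a)^{c_ac_b-c_b}.
\]
The algebra $\mathfrak g[t]$ acts on $N_c[s]$ as in Section 2.3. Let $\mathbb W_c$ be the submodule generated by $\mathbf y_c$. We will construct a filtration of $R_d^*$ whose layers are the modules $D_c\mathbb W_c$.

\medskip
\noindent\textbf{Step 1. Covariance of the Wronskians.}

\begin{lemma}\label{l-cov}
For $\eta\in\mathfrak g[t]$ and $r\ge1$, we have $\partial_\eta w_r(t)=\eta(t)w_r(t)$ in $\Lambda E\otimes R[[t]]$.
\end{lemma}
\begin{proof}
Put $u_i=v^{(i)}(t)/i!$, so that $w_r=u_0\wedge\dots\wedge u_{r-1}$, and put $w_0=1$. We first prove by induction on $i$ that
\begin{equation}\label{eq-van}
w_{i+1}\wedge\xi u_i=0\qquad\text{for all }\xi\in\mathfrak g,\ i\ge0.
\end{equation}
The quadratic map $y\mapsto y\wedge\xi y$ vanishes on $X$, since every term of $\xi y$ shares a vector with $y$. Hence $v(t)\wedge\xi v(t)=0$. Differentiating $2i$ times, we get
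\[
\sum_{p+p'=2i}u_p\wedge\xi u_{p'}=0 .
\]
Multiply this by $w_i$. A term with $p<i$ vanishes because $u_p$ is repeated. A term with $p'<i$ vanishes by induction, because it contains $w_{p'+1}\wedge\xi u_{p'}$ as a factor. Only the term $p=p'=i$ remains, and this is \eqref{eq-van}.

Now $\partial_\eta w_r$ is the sum over $j<r$ of the products in which $u_j$ is replaced by
\[
\partial_\eta u_j=\sum_{i=0}^{j}\frac{\eta^{(j-i)}(t)}{(j-i)!}\,u_i .
\]
The summands with $i<j$ contribute zero by \eqref{eq-van}. Those with $i=j$ add up to $\eta(t)w_r$.
\end{proof}

\medskip
\noindent\textbf{Step 2. A filtration of $R_d^*$.}

For each partition $c$ of $d$, define
\[
\rho_c:R_d^*\to N_c[s],\qquad \rho_c(\varphi)=\varphi\big(w_{c_1}(s_1)\otimes\dots\otimes w_{c_\ell}(s_\ell)\big).
\]
By Lemma \ref{l-cov}, this is a map of $\mathfrak g[t]$-modules. It lowers the grading by $\sum_a\binom{c_a}{2}$.

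Write $\Delta(t_1,\dots,t_r)=\prod_{p<p'}(t_{p'}-t_p)$. Passing to divided differences in an alternating product gives
\begin{equation}\label{eq-dd}
w_r(t)=\frac{v(t_1)\wedge\dots\wedge v(t_r)}{\Delta(t_1,\dots,t_r)}\bigg|_{t_1=\dots=t_r=t}.
\end{equation}
So $\rho_c(\varphi)$ is computed from $\Phi$ as follows. Cut $\{1,\dots,d\}$ into consecutive \emph{blocks} of sizes $c_1,\dots,c_\ell$. In the $a$th block, wedge the tensor factors, divide by the Vandermonde product of the variables, and then set these variables equal to $s_a$.

Order the partitions of $d$ lexicographically, and define the submodules
\[
F_c=\bigcap_{\tilde c>c}\ker\rho_{\tilde c}\subset R_d^*.
\]
We have $F_{(d)}=R_d^*$. The map $\rho_{(1^d)}$ is injective, as it sends $\varphi$ to $\Phi$. Therefore the $F_c$ form a filtration of $R_d^*$ with layers $\rho_c(F_c)$.

\medskip
\noindent\textbf{Step 3. $D_c\mathbb W_c\subset\rho_c(F_c)$.}

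Put $\lambda=c'$. By a \emph{colouring} we mean a map $\kappa:\{1,\dots,d\}\to\{1,\dots,c_1\}$ that takes each value $j$ exactly $\lambda_j$ times. Define
\[
\Phi_c=\sum_{\kappa}\Big(\prod_{\kappa(p)<\kappa(p')}(t_{p'}-t_p)\Big)\,y_{\kappa(1)}\otimes\dots\otimes y_{\kappa(d)}.
\]
This polynomial is invariant under simultaneous permutations. At $t_1=t_2$ only the colourings with $\kappa(1)=\kappa(2)$ survive, and $B(y_j,y_j)=0$ for every $j$. By Lemma \ref{l-dual}, $\Phi_c$ defines an element $\varphi_c\in R_d^*$. Its weight is $\sum_{i<j}\lambda_i\lambda_j$.

\begin{lemma}\label{l-low}
We have $\varphi_c\in F_c$, and $\rho_c(\varphi_c)$ is a nonzero scalar multiple of $D_c\mathbf y_c$. Consequently $D_c\mathbb W_c\subset\rho_c(F_c)$.
\end{lemma}
\begin{proof}
A colouring contributes to $\rho_{\tilde c}(\varphi_c)$ only if it is injective on each block of $\tilde c$. In that case the colour $j$ occurs at most $\min(\lambda_j,a)$ times in the first $a$ blocks. Hence, for all $a$,
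\[
\tilde c_1+\dots+\tilde c_a\le\sum_j\min(\lambda_j,a)=c_1+\dots+c_a .
\]
This is impossible when $\tilde c>c$, so $\varphi_c\in F_c$.

When $\tilde c=c$, equality holds for all $a$. So the $a$th block carries exactly the colours $1,\dots,c_a$, in some order. Inside a block, the polynomial factor is the Vandermonde product times the sign of this order. The wedge product is $y_1\wedge\dots\wedge y_{c_a}$ times the same sign, so the two signs cancel.

Between blocks $a<b$ there are $c_ac_b-c_b$ pairs of positions with different colours. After specialization they contribute $\pm(s_b-s_a)^{c_ac_b-c_b}$, with a sign that depends only on $c_a$ and $c_b$. Thus
\[
\rho_c(\varphi_c)=\pm\, c_1!\cdots c_\ell!\;D_c\,\mathbf y_c .
\]
The last assertion follows because $\rho_c(F_c)$ is a $\mathfrak g[t]$-submodule and the action is $K[s]$-linear.
\end{proof}

\medskip
\noindent\textbf{Step 4. Divisibility of the fully alternating component.}

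Let $\mu:N_c\to V_d$ be the wedge product, extended $K(s)$-linearly. Put
\[
g_c=\prod_{a<b}(s_b-s_a)^{3c_b},
\]
a polynomial of degree $3n(c)$.

\begin{lemma}\label{l-div}
For every $\varphi\in F_c$, the polynomial $\mu\rho_c(\varphi)$ is divisible by $D_c\,g_c$.
\end{lemma}
\begin{proof}
The polynomial $\varphi(v(t_1)\wedge\dots\wedge v(t_d))$ is antisymmetric. So it equals $\Delta(t_1,\dots,t_d)\,\psi$, where $\psi$ is a symmetric polynomial with values in $V_d$. For a partition $\tilde c$, let $\psi_{\tilde c}$ be obtained from $\psi$ by setting the variables of the $a$th block equal to $s_a$. By \eqref{eq-dd},
\begin{equation}\label{eq-psi}
\mu\rho_{\tilde c}(\varphi)=\prod_{a<b}(s_b-s_a)^{\tilde c_a\tilde c_b}\cdot\psi_{\tilde c}.
\end{equation}
Since $\varphi\in F_c$, we get $\psi_{\tilde c}=0$ for all $\tilde c>c$.

Fix $a<b$. Specialize all blocks of $c$ except the $b$th, call the variables of that block $\tau_1,\dots,\tau_{c_b}$, and denote the resulting polynomial by $\theta$. The further substitution $\tau_1=s_a$ corresponds to replacing the parts $c_a,c_b$ by $c_a+1,1,\dots,1$. As $c_a\ge c_b$, the new partition is lexicographically larger than $c$. Hence $\theta|_{\tau_1=s_a}=0$.

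At such a point, the partial derivatives of $\psi$ in the $c_a+1$ coinciding variables are all equal, by symmetry. Therefore
\[
\frac{\partial\theta}{\partial\tau_1}\Big|_{\tau_1=s_a}=\frac{1}{c_a+1}\,\frac{\partial}{\partial s_a}\big(\theta|_{\tau_1=s_a}\big)=0 .
\]
It follows that $\prod_i(\tau_i-s_a)^2$ divides $\theta$, and so $(s_b-s_a)^{2c_b}$ divides $\psi_c$. By \eqref{eq-psi}, the factor $s_b-s_a$ occurs in $\mu\rho_c(\varphi)$ with exponent at least
\[
c_ac_b+2c_b=(c_ac_b-c_b)+3c_b.\qedhere
\]
\end{proof}

\medskip
\noindent\textbf{Step 5. $\rho_c(F_c)=D_c\mathbb W_c$.}

Write $A=A_c$. This is also the ring $A_\nu$ for each $\nu=k_ic=(k_ic_1,\dots,k_ic_\ell)$. The module $\mathbb W_c$ is the image in $N_c[s]$ of the tensor product over $A$ of the modules $\mathbb W_{k_ic}(E_i)$. By Proposition \ref{p-weyl}(1), the tensor products of their homogeneous bases form a $K(s)$-basis $b_1,\dots,b_M$ of $N_c\otimes K(s)$. So these elements are also an $A$-basis of $\mathbb W_c$.

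The fibre $\overline{\mathbb W}_c=\mathbb W_c/A^+\mathbb W_c$ is the external tensor product of the fibres of the factors. With $\lambda=c'$ we have $(k_ic)'=\lambda^{[k_i]}$, and hence
\begin{equation}\label{eq-chW}
\ch\mathbb W_c=\frac{1}{(q)_\lambda}\prod_{i=1}^{e}P_{\lambda^{[k_i]}}(x^{(i)};q).
\end{equation}
By Proposition \ref{p-weyl}(3), the subspace of $\overline{\mathbb W}_c$ killed by $t\mathfrak g[t]$ is the tensor product of the top pieces. It is a copy of $V_d$ in degree
\[
\sum_in(k_ic)=3n(c).
\]
Every nonzero submodule of $\overline{\mathbb W}_c$ contains this copy, since $t\mathfrak g[t]$ acts nilpotently and $V_d$ is irreducible over $\mathfrak g$.

\begin{lemma}\label{l-g}
We have $\mu(\mathbb W_c)=g_cA\otimes V_d$.
\end{lemma}
\begin{proof}
By Pieri's rule, $V_d$ occurs once in $N_c$, and $\mu$ is the projection onto it. As a graded $\mathfrak g$-equivariant $A$-module, $\mathbb W_c\simeq A\otimes\overline{\mathbb W}_c$. Hence $\mu(\mathbb W_c)=gA\otimes V_d$ for some nonzero homogeneous polynomial $g$ of degree $3n(c)$. Lemmas \ref{l-low} and \ref{l-div} show that $D_cg_c$ divides $D_cg$. Since $g$ and $g_c$ have the same degree, they are proportional.
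\end{proof}

\begin{prop}\label{p-layer}
We have $\rho_c(F_c)=D_c\mathbb W_c$.
\end{prop}
\begin{proof}
For $\zeta\in V_d^*$ and a homogeneous element $u$ of the enveloping algebra of $\mathfrak g[t]$, define a $K(s)$-linear form on $N_c\otimes K(s)$ by
\[
L_{\zeta,u}(f)=g_c^{-1}\,\zeta\big(\mu(uf)\big).
\]
By Lemma \ref{l-g}, it restricts to a homogeneous $A$-linear map $\mathbb W_c\to A$. So it induces a linear form on $\overline{\mathbb W}_c$.

The common kernel of these induced forms is a $\mathfrak g[t]$-submodule. By Lemma \ref{l-g}, the map $\overline{\mathbb W}_c\to V_d$ induced by $g_c^{-1}\mu$ is surjective. So the common kernel does not contain the unique copy of $V_d$, and it is therefore zero.

Choose $L_1,\dots,L_M$ among the $L_{\zeta,u}$ that induce a basis of the dual of $\overline{\mathbb W}_c$. The determinant of the matrix $(L_i(b_j))$ is a homogeneous element of $A$ that does not lie in $A^+$. Hence it is a nonzero constant.

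Now take $\varphi\in F_c$, and write
\[
f=D_c^{-1}\rho_c(\varphi)=\sum_{j=1}^{M}f_jb_j,\qquad f_j\in K(s).
\]
For every $u$ we have $u\varphi\in F_c$. By Lemma \ref{l-div},
\[
L_{\zeta,u}(f)=(D_cg_c)^{-1}\,\zeta\big(\mu\rho_c(u\varphi)\big)\in K[s].
\]
Inverting the matrix $(L_i(b_j))$ shows that all $f_j$ lie in $K[s]$.

Finally, let $\mathfrak S(c)$ permute the factors of $N_c$ and the variables simultaneously. It fixes $\rho_c(\varphi)$, because $R$ is commutative. It fixes each $b_j$, because it fixes $\mathbf y_c$ and commutes with $\mathfrak g[t]$. It fixes $D_c$, because it is generated by the transpositions $(a,a+1)$ with $c_a=c_{a+1}$, and $c_a^2-c_a$ is even. So all $f_j$ lie in $A$, and $f\in\mathbb W_c$. The opposite inclusion is Lemma \ref{l-low}.
\end{proof}

\medskip
\noindent\textbf{Step 6. The Hilbert series and its consequences.}

\begin{proof}[Proof of the Main Theorem]
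By Proposition \ref{p-layer} and Step 3, the layer of $R_d^*$ indexed by $c=\lambda'$ is a copy of $\mathbb W_c$ whose generator $\varphi_c$ has weight $\sum_{i<j}\lambda_i\lambda_j$. By \eqref{eq-chW}, its character is the term of \eqref{eq-main} indexed by $\lambda$. Summing over $c$ proves the degree $d$ part of \eqref{eq-main} when $r>d$, and in particular when $r=\infty$.

Suppose $r\le d$. A functional $\varphi$ kills $(I_r)_d$ exactly when $\rho_{(r,1^{d-r})}(\varphi)=0$. For $j\ge r$, the coefficients of $w_j$ lie in $I_r$ by \eqref{eq-w}. So this condition is equivalent to $\rho_c(\varphi)=0$ for all $c$ with $c_1\ge r$. These partitions form a final segment of the lexicographic order. Hence $(R/I_r)_d^*$ is the step of the filtration made up of the layers with $\ell(\lambda)=c_1<r$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c1}]
Consider an arc on $X$ over a field $L\supset K$. Over $L((t))$ it is a wedge product of three vectors, so $v\wedge v'=0$. Thus $I_2$ lies in every prime ideal of $R$.

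Conversely, the annihilator of $(I_2)_d$ is $F_{(1^d)}$. By Proposition \ref{p-layer}, it is generated over $\mathfrak g[t]$ by $\varphi_{(1^d)}$, which is evaluation at the constant arc $y_1$. This functional kills the nilradical. In characteristic zero the nilradical is stable under all derivations, so all of $F_{(1^d)}$ kills it. Hence the nilradical equals $I_2$. This passes to smaller spaces $E_i$ through the retraction described at the start of the section.

If $\dim E_i<2k_i$ for some $i$, then $V_2=0$ and $I_2=0$. Otherwise $y_1$ and $y_2$ exist, and these are the only vectors needed to define $\varphi_c$ for $c=(2^j)$. Since $\rho_c(\varphi_c)\ne0$, some product of $j$ coefficients of $w_2$ is nonzero. So $I_2^{\,j}\neq0$ for all $j$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c2}]
By the Main Theorem, the coefficient in (1) is
\[
\sum_{c\vdash d}\frac{q^{\binom d2-n(c)}}{(q)_{c'}}\,K_{\alpha'c}(q)K_{\beta'c}(q)K_{\gamma'c}(q).
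\]
Let $u_c\in GL_d(\mathbb F_Q)$ be unipotent of Jordan type $c$, and put $q=Q^{-1}$. Then $\chi^\alpha(u_c)=Q^{n(c)}K_{\alpha c}(q)$, and the centralizer of $u_c$ has order $a_c=Q^{d+2n(c)}(q)_{c'}$; see \cite[Chapters II and IV]{M}. Substituting these values gives (1).

Put $\widetilde H_c(x;Q)=\sum_\alpha\chi^\alpha(u_c)s_\alpha(x)$. By (1), the left side of (2) is
\[
\sum_c a_c^{-1}\prod_{i=1}^{3}\widetilde H_c(x^{(i)};Q),
\]
summed over all partitions $c$. Hua's formula \cite{H}, in the form given for star-shaped quivers in \cite{HLRV}, says that this sum equals
\[
\Exp\Big(\frac{1}{Q-1}\sum_{\alpha,\beta,\gamma}A_{\alpha\beta\gamma}(Q)\,m_\alpha(x^{(1)})m_\beta(x^{(2)})m_\gamma(x^{(3)})\Big).
\]
This is the right side of (2).
\end{proof}

\end{document}
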